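\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}

\begin{document}
\title[Rational interpolants on the resolvent set]
{Convergence and divergence of rational interpolants on the resolvent set of a linear pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pencil $zB-A$ of bounded tridiagonal matrices generates a sequence of rational interpolants of its $m$-function. Beckermann, Derevyagin and Zhedanov obtained convergence in capacity in a component of the resolvent set by keeping one out of any two consecutive interpolants.

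We determine how many interpolants really have to be discarded. If the interpolation points stay in a compact part of one component, then the whole sequence converges there, and in every other component only $O(\log N)$ of the first $N$ interpolants fail on a set of given capacity. This is best possible: every lacunary sequence is a sequence of divergence for some bounded complex Jacobi matrix. For Markov functions, we identify the spectrum of the pencil without assuming that the interpolation points tend to infinity.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a bounded Jacobi matrix with diagonal entries $b_j$ and off-diagonal entries $a_j\ne0$. The convergents $p_n/q_n$ of the J-fraction
\[
 \cfrac{1}{z-b_0-\cfrac{a_0^2}{z-b_1-\cdots}}
\]
are the diagonal Pad\'e approximants at infinity of $m(z)=\langle(z-A)^{-1}e_0,e_0\rangle$. For real entries, $m$ is a Markov function and $p_n/q_n\to m$ in capacity on the whole resolvent set. This means that, for each compact subset $K$ and each $\varepsilon>0$, the logarithmic capacity of $\{z\in K:|m-p_n/q_n|\ge\varepsilon\}$ tends to zero.

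For complex entries the resolvent set may have bounded components, and less is known. Aptekarev, Kaliaguine and Van Assche \cite{AKV} proved pointwise convergence of a subsequence, and Beckermann and Kaliaguine \cite{BK} proved locally uniform convergence outside the closure of the numerical range. Beckermann \cite{B99} established convergence in capacity in the unbounded component; see also \cite{B01}. For general analytic functions, Pad\'e approximants need not converge in capacity \cite{Lu}, but we know of no earlier example of this on the resolvent set of a bounded Jacobi matrix.

Beckermann, Derevyagin and Zhedanov \cite{BDZ} carried this theory over to interpolation at points $z_1,z_2,\dots$, with $z-A$ replaced by a tridiagonal pencil $zB-A$. Related work may be found in \cite{DZ,D11} and in the survey \cite{D26}. We shall use two conditions from their setting.
\begin{itemize}
\item[(H1)] The points $z_j$ lie in a compact subset of one component $\Omega_0$ of the resolvent set $\rho(A,B)\subset\overline\C$.
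\item[(H2)] The closure of the numerical range $\Theta(B)$ does not contain $0$.
\end{itemize}
The first follows from the assumption under which the convergents are identified as interpolants in \cite[\S2.3]{BDZ}. Both hold for complex Jacobi matrices, where $B=I$ and $z_j=\infty$. According to \cite[Theorem~3.6]{BDZ}, on a connected compact part of $\rho(A,B)$ one has convergence in capacity along indices $n+\epsilon_n$ with suitable $\epsilon_n\in\{0,1\}$. This may discard half of the interpolants. The whole sequence is covered if (H2) holds and the set is not contained in the closure of the numerical range $W(A,B)$ of the pencil.

The natural question is whether the whole sequence converges in capacity on the whole resolvent set. We show that it need not, even for $B=I$, and we find the true size of the exceptional set of indices. For bounded complex Jacobi matrices the answer reads as follows. A sequence $n_1<n_2<\cdots$ can be one along which the approximants eventually stay away from $m$ on a disc of the resolvent set if and only if $\inf_k n_{k+1}/n_k>1$.

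The paper is arranged as follows. In \S\ref{s2} we derive some inequalities for the entries of the resolvent. They lead in \S\ref{s3} to our main result, Theorem~\ref{main}. Under (H1) the whole sequence converges in $\Omega_0$, with no condition on numerical ranges. Under either hypothesis, the exceptional indices in any component form a finite union of lacunary sequences. The converse, Theorem~\ref{sharp}, occupies \S\ref{s4}. In \S\ref{s5} we return to Markov functions and remove the hypothesis $z_j\to\infty$ from the description of the spectrum in \cite[Theorem~5.4]{BDZ}.

\section{Linear pencils and their resolvents}\label{s2}

Let $A,B$ be bounded tridiagonal operators on $\ell^2$, and put $M(z)=zB-A$. We write
\[
 M_{n,n}=\beta_n,\qquad M_{n+1,n}=-\alpha_n^L,\qquad M_{n,n+1}=-\alpha_n^R\qquad(n\ge0),
\]
and assume that none of these polynomials vanishes identically. The interpolation points $z_{2n+1}$ and $z_{2n+2}$ are the roots of $\alpha_n^L$ and $\alpha_n^R$, a constant having the root $\infty$. Set $\gamma_n=\alpha_n^L\alpha_n^R$ and $\Pi_n=\gamma_0\cdots\gamma_{n-1}$. With $M_{[j:k]}$ denoting the section on the indices $j,\dots,k$, let
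\[
 q_n=\det M_{[0:n-1]},\qquad p_n=\det M_{[1:n-1]},\qquad \Delta_{n,k}=\det M_{[n+1:k-1]}\quad(k>n),
\]
where $p_0=0$ and $q_0=p_1=\Delta_{n,n+1}=1$.

The resolvent set $\rho(A,B)$ consists of those $z$ for which $R(z)=M(z)^{-1}$ exists and is bounded, together with $\infty$ if $B$ is invertible. The numerical range $W(A,B)$ consists of those $z$ with $\langle M(z)y,y\rangle=0$ for some $y\neq0$. The $m$-function is $m=R_{0,0}$.

The sequences $p_n$, $q_n$ and $r_n=mq_n-p_n$ solve $y_{n+1}=\beta_ny_n-\gamma_{n-1}y_{n-1}$. By induction,
\begin{equation}\label{wr}
 q_kr_n-q_nr_k=\Pi_n\Delta_{n,k},\qquad k>n.
\end{equation}
We recall from \cite[Theorem~2.3 and Remark~2.8]{BDZ}, which rest on \cite{AKV,DMS}, that
\begin{equation}\label{green}
 R_{j,k}=\frac{q_{\min(j,k)}\,r_{\max(j,k)}}{\alpha^R_0\cdots\alpha^R_{j-1}\,\alpha^L_0\cdots\alpha^L_{k-1}},\qquad |R_{j,k}|\le C\delta^{|j-k|}.
\end{equation}
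The inequality holds for the inverse of any finite or infinite tridiagonal matrix, with $C$ and $\delta\in(0,1)$ depending only on bounds for the norms of the matrix and its inverse. Thus it is uniform on compact subsets of $\rho(A,B)\cap\C$. Throughout, $C$ and $c$ are positive constants which may change from line to line.

Our main tools are the functions
\[
 h_n=R_{n,n}=\frac{q_nr_n}{\Pi_n},\qquad
 \tilde h_n=\alpha_n^RR_{n+1,n}=\frac{q_nr_{n+1}}{\Pi_n},\qquad
 H_n=\max\{|h_n|,|\tilde h_n|\}.
\]
The first two are holomorphic and locally bounded in $\rho(A,B)$, uniformly in $n$. Hence $\log H_n$ is subharmonic or identically $-\infty$ in each component. From \eqref{wr} we get
\begin{equation}\label{ratio}
 q_{n+1}h_n=q_n(1+\tilde h_n),\qquad q_{n+1}\tilde h_n=q_n\gamma_nh_{n+1}.
\end{equation}

\begin{lemma}\label{basic}
For a compact set $K\subset\rho(A,B)\cap\C$ there are $C$ and $\delta\in(0,1)$ such that, on $K$ and for $k>n$,
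\[
 H_n\le\frac{C\delta^{2n}}{|m-p_n/q_n|},\qquad |\Delta_{n,k}|\le C^{k-n}(H_n+H_k).
\]
If $q_n\equiv0$, we read $p_n/q_n$ as $\infty$.
\end{lemma}

\begin{proof}
We have $m-p_n/q_n=r_n/q_n$. By \eqref{green},
\[
 h_n=R_{0,n}R_{n,0}\,\frac{q_n}{r_n},\qquad \tilde h_n=\alpha_n^RR_{0,n}R_{n+1,0}\,\frac{q_n}{r_n},
\]
unless $r_n\equiv0$, in which case there is nothing to prove. This gives the first inequality.

The recurrence expresses $r_k$ through $r_n,r_{n+1}$ with coefficients at most $C^{k-n}$, so $|q_nr_k/\Pi_n|\le C^{k-n}H_n$. Read backwards, it says
\[
 (r_{j-1},r_j)/\Pi_{j-1}=(\beta_jr_j-r_{j+1},\ \gamma_{j-1}r_j)/\Pi_j,
\]
so $|q_kr_n/\Pi_n|\le C^{k-n}H_k$. Now use \eqref{wr}.
\end{proof}

\section{Convergence results for multipoint Pad\'e approximants}\label{s3}

The proofs in \cite{B99,BDZ} rely on the normality of the family $q_n/q_{n+1}$, and they discard $n$ as soon as this ratio is small. We shall see that only exponentially small values do harm, and that these cannot occur at two nearby indices.

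\subsection{The main theorem}

\begin{theorem}\label{main}
Suppose that {\rm(H1)} or {\rm(H2)} holds. Let $\Omega$ be any component of $\rho(A,B)$ and let $K\subset\Omega\cap\C$ be compact. There are $\delta\in(0,1)$, $c>0$ and an integer $L\ge1$ such that the sets
\[
 E_n=\{z\in K:|m(z)-p_n(z)/q_n(z)|\ge\delta^n\}
\]
have the following properties.
\begin{itemize}
\item[(a)] If {\rm(H1)} holds and $\Omega=\Omega_0$, or if {\rm(H2)} holds and $\Omega\not\subset\overline{W(A,B)}$, then $\capa E_n\le e^{-cn}$ for all large $n$.
\item[(b)] Let $0<\eta\le1/2$ and $k\ge n+L$. If $\capa E_n\ge\eta$ and $\capa E_k\ge\eta$, then
\begin{equation}\label{gap}
 k\ge\Bigl(1+\frac c{\log(1/\eta)}\Bigr)n .
\end{equation}
Under {\rm(H2)} one may take $L=1$.
\end{itemize}
\end{theorem}

Before giving the proof we note a consequence.

\begin{corollary}
In the setting of Theorem~\ref{main}, the number of $n\le N$ with $\capa E_n\ge\eta$ is at most $C\log(1/\eta)\log N$ for $N\ge2$. Moreover, given any positive function $\phi(N)\to\infty$, there is a set $S$ of indices with $\#(S\cap[1,N])\le\phi(N)\log N$ such that $p_n/q_n\to m$, $n\notin S$, in capacity in all components of $\rho(A,B)$ simultaneously.
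\end{corollary}

\begin{proof}
For the first claim, apply \eqref{gap} in each residue class modulo $L$. For the second, choose compact sets $K_j$, each in one component, such that every compact subset of the finite part of a component lies in infinitely many $K_j$. Let $S_j$ be the set of exceptional indices for $K=K_j$ and $\eta=2^{-j}$. It has at most $C_j\log N$ elements up to $N$. Take $S=\bigcup_j(S_j\cap[N_j,\infty))$, where $2\le N_1<N_2<\cdots$ and $\phi(N)\ge C_1+\dots+C_j$ for $N\ge N_j$.
\end{proof}

\subsection{Proof of the main theorem}

We take $\delta$ from Lemma~\ref{basic}. The first step is a two-constants estimate; see \cite{Ra} for the potential theory involved.

\begin{lemma}\label{small}
If $\capa E_n\ge\eta$ with $0<\eta\le1/2$, then $\max_KH_n\le C\exp(-cn/\log(1/\eta))$.
\end{lemma}

\begin{proof}
Fix a smoothly bounded domain $V$ with $K\subset V\Subset\Omega\cap\C$ and Green function $g_V$. By Lemma~\ref{basic} there is $C_1$ with $H_n\le C_1$ on $\overline V$ and $H_n\le C_1\delta^n$ on the compact set $E_n$.

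Let $U$ be the Green potential in $V$ of the logarithmic equilibrium measure of $E_n$. Since $g_V(z,\zeta)\le\log(\diam V/|z-\zeta|)$, Frostman's theorem gives
\[
 U\le\log(\diam V/\eta)\le C_2\log(1/\eta).
\]
The function
\[
 \log\frac{H_n}{C_1}+\frac{n\log(1/\delta)}{C_2\log(1/\eta)}\,U
\]
is therefore nonpositive on $E_n$. It is subharmonic in $V\setminus E_n$, with nonpositive upper limits at the boundary. Hence it is nonpositive in $V$. Finally, $U\ge\min_{K\times K}g_V>0$ on $K$.
\end{proof}

\begin{lemma}\label{point}
In both cases of Theorem~\ref{main}{\rm(a)} there are points $\xi_n$ in a fixed compact subset of $\Omega\cap\C$ with $H_n(\xi_n)\ge c$ for $n\ge1$.
\end{lemma}

\begin{proof}
We first find $\xi_n$ with $\|M_{[0:n-1]}(\xi_n)^{-1}\|\le C$. In the second case any fixed finite $\xi\in\Omega\setminus\overline{W(A,B)}$ will do, because
\[
 |\langle M(\xi)y,y\rangle|\ge\dist(0,\Theta(B))\dist(\xi,W(A,B))\|y\|^2 .
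\]

In the first case $M(z_{2n})$ is block triangular, so the inverse of its leading block $M_{[0:n-1]}(z_{2n})$ is a section of $R(z_{2n})$. If $\infty\notin\Omega_0$, take $\xi_n=z_{2n}$. If $\infty\in\Omega_0$, the same argument bounds the inverse of $(B-A/z_{2n})_{[0:n-1]}$ uniformly over all $n$ with $1\le|z_{2n}|\le\infty$. By a Neumann series, all $z_{2n}$ of sufficiently large modulus may then be replaced by one finite point of large modulus. For the remaining $n$ we keep $\xi_n=z_{2n}$.

By Cramer's rule, $q_{n-1}/q_n$ is an entry of $M_{[0:n-1]}^{-1}$. Thus $q_{n+1}/q_n=\beta_n-\gamma_{n-1}q_{n-1}/q_n$ is bounded at $\xi_n$. The claim follows from $1=h_nq_{n+1}/q_n-\tilde h_n$.
\end{proof}

\begin{lemma}\label{det}
Suppose that {\rm(H1)} or {\rm(H2)} holds, and let $D\subset\C$ be a closed disc. There are $d>0$ and $L\ge1$ such that $\max_D|\Delta_{n,k}|\ge d^{k-n}$ for $n\ge1$ and $k\ge n+L$. Under {\rm(H2)} one may take $L=1$.
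\end{lemma}

\begin{proof}
Under (H2), the leading coefficient of $\Delta_{n,k}$ is $\det B_{[n+1:k-1]}$. It is a product of $k-n-1$ points of $\Theta(B)$, and Cauchy's inequality gives the claim.

Assume (H1). Since $\deg\Delta_{n,k}<k-n$, Bernstein's growth inequality allows us to assume $D\subset\Omega_0$. We use the compactness theorem \cite[Theorem~4.1.9]{Ho}: a family of subharmonic functions on a domain is bounded in $L^1_{\rm loc}$ if it is locally uniformly bounded above and the maxima over some compact set are bounded below. It applies to $\log H_n$ by Lemma~\ref{point}. It applies to $\log|1+\tilde h_n|$ because $\tilde h_n(z_{2n+2})=0$, also when $z_{2n+2}=\infty$.

No $q_n$ vanishes identically, by Lemma~\ref{point}. For $u_n=q_n/q_{n+1}$, relation \eqref{ratio} gives on $D$
\[
 cH_n\le|u_n|\le C/|1+\tilde h_n|,\qquad h_n=u_n(1+\tilde h_n).
\]
So $\log|u_n|$ and $\log|h_n|$ are bounded in $L^1(D)$. By averaging we find, for each pair $n<k$, a point of $D$ at which
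\[
 |h_n|\ge c,\qquad |h_k|\ge c,\qquad |q_n/q_k|=|u_n\cdots u_{k-1}|\le C^{k-n}.
\]
By \eqref{wr} and \eqref{green},
\[
 \Delta_{n,k}=\frac{q_k}{q_n}\Bigl(h_n-\frac{R_{n,k}R_{k,n}}{h_k}\Bigr).
\]
The product $R_{n,k}R_{k,n}$ decays geometrically in $k-n$. At the chosen point the bracket thus has modulus at least $c/2$ once $k-n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may enlarge $K$ so that it contains a disc $D$ and, in case (a), the points $\xi_n$. Lemmas~\ref{small} and~\ref{point} then show that $\capa E_n\ge\eta$ forces $n\le C\log(1/\eta)$, which proves (a). In case (b), Lemmas~\ref{basic}, \ref{small} and~\ref{det} yield
\[
 d^{k-n}\le\max_D|\Delta_{n,k}|\le C^{k-n}\exp(-cn/\log(1/\eta)).
\]
Taking logarithms gives \eqref{gap}.
\end{proof}

\section{Divergence along lacunary sequences}\label{s4}

We now show that Theorem~\ref{main}(b) cannot be improved, already for $B=I$. A complex Jacobi matrix is a complex symmetric tridiagonal matrix with nonzero off-diagonal entries.

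\begin{theorem}\label{sharp}
There is a constant $C$ with the following property. Let $0<\varepsilon\le1$, and let $n_k$ be positive integers with $n_{k+1}\ge(1+\varepsilon)n_k$. Then there is a complex Jacobi matrix $A$ with $\|A\|,\|A^{-1}\|\le C$ such that, for all large $k$,
\[
 |m(z)-p_{n_k}(z)/q_{n_k}(z)|\ge1,\qquad |z|\le e^{-C/\varepsilon}.
\]
\end{theorem}

This disc lies in the resolvent set and has capacity $\eta=e^{-C/\varepsilon}$. On the other hand, for $K=\{|z|\le1/(2C)\}$ the proof of Theorem~\ref{main}(b) gives one constant $c$ for all these matrices. Hence the dependence on $\eta$ in \eqref{gap} is also optimal.

\subsection{Reduction to finite matrices}

The matrix $A$ is assembled from well-conditioned blocks which acquire a zero eigenvalue of high multiplicity when their last row and column are removed.

\begin{proposition}\label{blocks}
There are $C_*,\tau>0$ such that, for every large $N$, some $N\times N$ complex Jacobi matrix $J_N$ has the following properties. Its off-diagonal entries have modulus at least $1/C_*$, we have $\|J_N\|,\|J_N^{-1}\|\le C_*$, and the characteristic polynomial of its leading section of order $N-1$ has a zero of order at least $\tau N$ at the origin.
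\end{proposition}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Drop finitely many $n_k$, renumber, and put $n_0=-1$, so that Proposition~\ref{blocks} applies to all $N_k=n_k-n_{k-1}$. Note that $N_k\ge\varepsilon n_k/2$. Let $A$ have the diagonal blocks $J_{N_1},J_{N_2},\dots$, joined by off-diagonal entries $1/(4C_*)$. Then $\|(z-A)^{-1}\|\le2C_*$ for $|z|\le1/(4C_*)$. All constants below are independent of $\varepsilon$ and $(n_k)$.

Formula \eqref{wr} remains true for $n=-1$ with $q_{-1}=0$ and $r_{-1}=\Pi_{-1}=1$. The monic polynomial $\Delta_{n_{k-1},n_k}$ is the one described in Proposition~\ref{blocks}. Its zeros are bounded, so its modulus is at most $C^{N_k}|z|^{\tau N_k}$ for $|z|\le1$.

If $q_n(0)=0$, then $q_l(0)=q_{n+1}(0)\Delta_{n,l}(0)$ for $l>n$. By induction $q_{n_k}(0)=0$, and so $\tilde h_{n_k}(0)=0$. The Schwarz lemma gives $|\tilde h_{n_k}|\le1/2$ on a fixed disc about $0$. On that disc,
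\[
 |r_{n_k}|=|\Pi_{n_k}(1+\tilde h_{n_k})/q_{n_k+1}|\ge c^{\,n_k}.
\]
Telescoping \eqref{wr}, we obtain
\begin{equation}\label{tele}
 \frac1{m-p_{n_k}/q_{n_k}}=\frac{q_{n_k}}{r_{n_k}}
 =\sum_{j=1}^k\frac{\Pi_{n_{j-1}}\Delta_{n_{j-1},n_j}}{r_{n_{j-1}}r_{n_j}} .
\end{equation}
The $j$th term is at most $(C|z|^{\tau\varepsilon/2})^{n_j}$ in modulus. The sum therefore has modulus at most $1$ as soon as $C|z|^{\tau\varepsilon/2}\le1/2$.
\end{proof}

\begin{remark}
Theorem~\ref{main} fails if both hypotheses are dropped. Take $\beta_n=z/n!$, and let $\alpha_n^L=\alpha_n^R$ equal $1$ for even $n$ and $1/2$ for odd $n$. Then $0\in\rho(A,B)$, and the above argument applies with $n_k=2k-1$ and $\Delta_{n_{k-1},n_k}=z/(2k-2)!$. By \eqref{tele}, all odd convergents stay away from $m$ near $0$. \qed
\end{remark}

It remains to prove Proposition~\ref{blocks}. We start from a recurrence whose $m$-function extends analytically far beyond a small disc of the resolvent set. We then show that exponentially decaying perturbations of the recurrence produce every nearby analytic function, in particular a finite continued fraction.

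\subsection{A recurrence with slowly rotating coefficients}

Let $\D_s=\{|z|\le s\}$, and let $\cA_s$ be the disc algebra on $\D_s$. For a large parameter $\omega$, consider
\begin{equation}\label{rec}
 y_{n+1}=v_ny_n-y_{n-1},\qquad v_n(z)=1+i\omega^{-2}+\lambda_nz,\qquad\lambda_n=n^{i\omega},
\end{equation}
and put $t_n=n/\omega$. In the rest of this section, constants implied by $O(\cdot)$ do not depend on $\omega$, whereas $C$ may. The parameter $\omega$ is fixed, subject to finitely many lower bounds arising below.

For $|u|<1$ define
\[
 \vartheta(u)=\arcsin\frac{1+u}2-\frac\pi6=\sum_{j\ge1}\vartheta_ju^j,\qquad
 G(u)=2\sum_{j\ge1}\frac{\vartheta_j}ju^j,
\]
and $w(1+u)=e^{i\vartheta(u)-i\pi/3}$. Then $w(v)+1/w(v)=v$, and $|w(v)|<1$ for $\Im v>0$. All $\vartheta_j$ are positive, because the arcsine has nonnegative Taylor coefficients at $0$, infinitely many of them nonzero.

The next lemma is a WKB statement. Its proof uses optimal truncation, as in averaging theory \cite{Ne}, followed by a correction of Levinson type.

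\begin{lemma}\label{wkb}
There is $s\in(0,1/80)$ such that, for each large $\omega$, there are an index $\nu$ and solutions $(y_n)_{n\ge\nu-1}$, $(\tilde y_n)_{n\ge\nu-1}$ of \eqref{rec} with the following properties. They consist of zero-free elements of $\cA_{4s}$, they satisfy $y_n\tilde y_{n+1}-y_{n+1}\tilde y_n=1$, and, uniformly on $\D_{4s}$,
\begin{gather}
 y_{n+1}/y_n-w(v_n)\to0,\qquad \tilde y_{n+1}/\tilde y_n-1/w(v_n)\to0,\label{rat}\\
 \log|y_n(z)^2|=t_n\Re G(\lambda_nz)+O(t_n/\omega),\qquad 1/C\le|y_n\tilde y_n|\le C.\label{size}
\end{gather}
\end{lemma}

\begin{proof}
Let $|z|\le1/20$. Comparison of the sum with an integral gives
\[
 2i\sum_{k<n}\vartheta(\lambda_kz)=2in\sum_{j\ge1}\frac{\vartheta_j(\lambda_nz)^j}{1+i\omega j}+o(n)
 =t_nG(\lambda_nz)+O(t_n/\omega)
\]
for large $n$. Hence any zero-free sequences with \eqref{rat} satisfy the first part of \eqref{size} for large $n$, with the opposite sign for $\tilde y_n$. The second part follows from \eqref{rat} and the Wronskian. So it suffices to find solutions with \eqref{rat}.

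In the sector $\Sigma=\{|\arg t|<1/\omega\}$, the function $v(t)=1+i\omega^{-2}+t^{i\omega}z$ satisfies $|v-1|\le1/4$. Let $\hat w$ be either $w$ or $1/w$. Let $C_0\ge1$ bound $|\hat w|$, $1/|\hat w|$ and $|\hat w'|$ on $|v-1|\le1/2$, for both choices. Put
\[
 \Lambda=8C_0+1,\qquad \Sigma_k=\{t\in\Sigma:\dist(t,\partial\Sigma)>k\Lambda\},\qquad \nabla\chi(t)=\chi(t)-\chi(t-1).
\]
For holomorphic $\chi$, Cauchy's inequality gives $\sup_{\Sigma_{k+1}}|\nabla\chi|\le\sup_{\Sigma_k}|\chi|/(8C_0)$. Define $\chi_{-1}=0$ and $\chi_{k+1}=\hat w(v+\nabla\chi_k)$. By induction, $\chi_k$ is holomorphic in $\Sigma_k$, with $|\chi_k-\chi_{k-1}|\le C_02^{-k}$ there, and $|\nabla\chi_k|\le1/4$ in $\Sigma_{k+1}$.

Let $k=k(n)=\lfloor t_n/(4\Lambda)\rfloor$ and $\hat\chi_n=\chi_{k(n)}(n)$. The set $\Sigma_k$ contains the open disc of radius $t_n/4$ about $n$. Thus $\nabla\chi_{k-1}(n)\to0$, and $\hat\chi_n-\hat w(v_n)\to0$. From $\chi_{k+1}+1/\chi_{k+1}=v+\nabla\chi_k$ we also get
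\[
 |1/\hat\chi_n+\hat\chi_{n-1}-v_n|\le Ce^{-c_0t_n},\qquad c_0=\log2/(4\Lambda).
\]
So $\hat y_{n+1}=\hat y_n/\hat\chi_n$, started with the value $1$ at a large index, defines an approximate solution of \eqref{rec}. The choices $\hat w=1/w$ and $\hat w=w$ give two of them, satisfying \eqref{rat}.

Choose $s$ with $3G(4s)<c_0$. Let $\Psi_n$ be the matrix whose columns are $(\hat y_n,\hat y_{n-1})^\top$ for these two sequences. Since $w-1/w$ stays away from $0$, we have $\|\Psi_n^{\pm1}\|^2\le Ce^{(G(4s)+O(1/\omega))t_n}$ on $\D_{4s}$. Consequently
\[
 \begin{pmatrix}v_n&-1\\1&0\end{pmatrix}\Psi_n=\Psi_{n+1}(I+\mathcal E_n),\qquad
 \|\mathcal E_n\|\le Ce^{(G(4s)-c_0+O(1/\omega))t_n}.
\]
For large $n$, the columns of $\Psi_n(I+\mathcal E_n)^{-1}(I+\mathcal E_{n+1})^{-1}\cdots$ give exact solutions. Their entries differ from those of $\Psi_n$ by a relative error of at most $Ce^{(2G(4s)-c_0+O(1/\omega))t_n}$, which tends to $0$. It remains to divide the second solution by the Wronskian and to take $\nu$ large.
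\end{proof}

We fix this $s$ and put
\[
 g_+=\max_{\D_s}\Re G=G(s),\qquad g_-=\max_{\D_s}(-\Re G),\qquad g=(3g_++g_-)/4 .
\]
Since $u$ and $u^2$ cannot both be negative, the positivity of the coefficients of $G$ gives
\begin{equation}\label{asym}
 0<g_-<g<g_+ .
\end{equation}
This asymmetry will control the nonlinear terms in \S\ref{s44}.

\subsection{Expansions in products of solutions}

Let $X$ be the Banach space of sequences $x=(a_n,b_n)_{n\ge\nu}$ with norm $\|x\|=\sup_ne^{gt_n}\max\{|a_n|,|b_n|\}$. Put
\[
 \sigma_n=b_ny_n^2+a_ny_ny_{n-1},\qquad \sigma(x)=\sum_{n\ge\nu}\sigma_n,\qquad s_0=\omega^{-2}/4 .
\]
On $\D_{s_0}$ we have $|y_n|^2+|\tilde y_n|^2\le Ce^{O(t_n/\omega)}$, so $\sigma:X\to\cA_{s_0}$ is bounded. Therefore
\[
 Z=\{(x,f)\in X\times\cA_s:\ \sigma(x)=f\text{ on }\D_{s_0}\}
\]
is a Banach space. Norms of functions refer to $\cA_s$ unless stated otherwise.

We shall prove that every $f\in\cA_s$ has such an expansion. This is an analogue of Leont'ev's representation of analytic functions by series of exponentials \cite{Le}.

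For $|z|\le s$ and $2s\le|\zeta|\le4s$, let
\[
 W_n=y_n(z)\tilde y_{n-1}(\zeta)-y_{n-1}(z)\tilde y_n(\zeta),\qquad \cK_n(z,\zeta)=\frac{W_n^2}{\zeta-z}.
\]
Since $W_n=-1$ for $\zeta=z$, we have for $\phi\in\cA_{3s}$
\begin{equation}\label{cauchy}
 \phi(z)=\frac1{2\pi i}\int_{|\zeta|=3s}\cK_n(z,\zeta)\phi(\zeta)\,d\zeta,\qquad
 |\cK_n(z,\zeta)|\le C\Bigl|\frac{y_n(z)}{y_n(\zeta)}\Bigr|^2.
\end{equation}
The Christoffel--Darboux identity $W_{n+1}-W_n=\lambda_n(z-\zeta)y_n(z)\tilde y_n(\zeta)$ gives
\begin{equation}\label{cd}
 \cK_n-\cK_{n+1}=\lambda_ny_n(z)\tilde y_n(\zeta)(W_n+W_{n+1}).
\end{equation}
As a function of $z$, this is a linear combination of $y_n^2$, $y_ny_{n-1}$ and $y_{n+1}y_n$, with coefficients at most $C|y_n(\zeta)|^{-2}$.

\begin{lemma}\label{local}
There are $\kappa,c_1,c_2>0$, independent of $\omega$, with the following property. Let $n$ be large, let $1\le\ell\le\kappa t_n$, and let $\phi$ lie in the unit ball of $\cA_{3s}$. Then there are numbers $a_k,b_k$, $n\le k\le n+\ell$, such that
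\[
 |a_k|,|b_k|\le Ce^{c_1\ell},\qquad \Bigl\|\phi-y_n^{-2}\sum_{k=n}^{n+\ell}\sigma_k\Bigr\|\le Ce^{-c_2\ell}.
\]
\end{lemma}

\begin{proof}
The maximum of $|w(1+u)|$ on $|u|=4s$ exceeds its maximum on $\D_s$, which exceeds $1$. Also, $|\lambda_k-\lambda_n|\le\kappa$ for $n\le k\le n+\ell$. By \eqref{rat} we can thus choose $\kappa$, $c_1$ and an arc $\Gamma$ of the circle $|u|=4s$ such that, for these $k$,
\[
 \Bigl|\frac{y_{k+1}(\zeta)}{y_k(\zeta)}\Bigr|\ge\max\Bigl\{1,\ e^{c_1}\Bigl\|\frac{y_{k+1}}{y_k}\Bigr\|\Bigr\}
 \qquad\text{if }\lambda_n\zeta\in\Gamma.
\]

Let $\Phi$ be a functional on $\cA_s$ of norm $1$, and put
\[
 S=\sum_{k=n}^{n+\ell}\bigl(|\Phi(y_k^2/y_n^2)|+|\Phi(y_ky_{k-1}/y_n^2)|\bigr).
\]
The function $y_n(\zeta)^2\,\Phi(\cK_n(\cdot,\zeta)/y_n^2)$ is holomorphic and bounded by $C$ in the annulus $2s<|\zeta|<4s$, and continuous up to the boundary. Summing \eqref{cd} from $n$ to $n+\ell-1$ bounds it by $C(S+e^{-c_1\ell})$ on the arc $\lambda_n^{-1}\Gamma$. By the two-constants theorem it is at most $C(S+e^{-c_1\ell})^\theta$ on $|\zeta|=3s$, where $\theta\in(0,1)$ depends only on $\Gamma$.

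Applying \eqref{cauchy} to $\phi y_n^2$, we get
\[
 |\Phi(\phi)|\le C(S+e^{-c_1\ell})^\theta\le Ce^{c_1\ell}S+Ce^{-\theta c_1\ell}.
\]
The right-hand side is the value at $\Phi$ of the support function of the set of all $y_n^{-2}\sum\sigma_k+h$ with $|a_k|,|b_k|\le Ce^{c_1\ell}$ and $\|h\|\le Ce^{-\theta c_1\ell}$. This set is closed and convex, so it contains $\phi$ by the Hahn--Banach theorem.
\end{proof}

\begin{lemma}\label{onto}
The projection $(x,f)\mapsto f$ maps $Z$ onto $\cA_s$.
\end{lemma}

\begin{proof}
First, the functions $\sigma(x)$ with finitely supported $x$ are dense in $\cA_s$. Indeed, if a functional $\Phi$ annihilates them, then $\Phi(\cK_n(\cdot,\zeta))$ is independent of $n$ by \eqref{cd}. For $|\zeta|=3s$, let $n\to\infty$ in such a way that $\lambda_n\zeta\to3s$. Since $G(3s)>G(s)$, relations \eqref{size} and \eqref{cauchy} give $\|\cK_n(\cdot,\zeta)\|\to0$. Hence $\Phi(\cK_\nu(\cdot,\zeta))=0$. By \eqref{cauchy}, $\Phi$ annihilates all polynomials, so $\Phi=0$.

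Next, put
\[
 \psi(u)=e^{G(su)-G(s)},\qquad \psi_k(u)=\psi(u)^k\,\frac{1-\psi(u)}{1-u}.
\]
These functions are holomorphic for $|u|\le4$. For $|u|<1$ we have $|\psi(u)|<1$, and so $\sum_{k\ge0}\psi_k(u)=1/(1-u)$. Given $f$ with $\|f\|\le1$, Cauchy's formula yields, on $\D_{s_0}$,
\[
 f=\sum_{k\ge0}f_k,\qquad f_k(z)=\int_{|\zeta|=s}f(\zeta)\psi_k(z/\zeta)\frac{d\zeta}{2\pi i\zeta}.
\]

Let $k$ be large and $|\zeta|=s$. As $t_n$ runs from $k$ to $ke^{2\pi/\omega}$, the point $\lambda_n$ goes round the unit circle in steps of at most $1/k$. So there is $n$ with $t_n=k+O(k/\omega)$ and $|\lambda_n-s/\zeta|\le1/\omega$. By \eqref{size},
\[
 \max_{z\in\D_{3s}}\Bigl|\frac{\psi_k(z/\zeta)}{y_n(z)^2}\Bigr|\le Ce^{-g_+k+O(k/\omega)},\qquad
 \|y_n^2\|\le e^{g_+k+O(k/\omega)}.
\]
Apply Lemma~\ref{local} to this quotient with $\ell=\lceil C_1k/\omega\rceil$, where $C_1$ is large and independent of $\omega$. This is allowed for large $\omega$. Since $g<g_+$, we obtain a sequence $x$ supported in $[\nu,2\omega k]$ with
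\[
 \|x\|\le Ce^{-(g_+-g)k+O(k/\omega)}\le Ce^{-k/\omega},\qquad
 \|\psi_k(\cdot/\zeta)-\sigma(x)\|\le Ce^{-k/\omega}.
\]
The functions admitting such an approximation form a closed, convex and balanced set. Hence $f_k$ admits one too.

Summing over $k\ge k_0$, with $k_0$ large and independent of $f$, we find $\sum_{k\ge k_0}f_k=\sigma(x)+h$ on $\D_{s_0}$, where $\|x\|\le C$ and $\|h\|\le1/4$. The functions $\sum_{k<k_0}f_k$ are uniformly bounded on $\D_{4s}$, so they lie in a compact subset of $\cA_s$. By density, each is within $1/4$ of some $\sigma(x')$ with $x'$ finitely supported and $\|x'\|\le C$.

Thus every $f$ in the unit ball is within $1/2$ of the projection of an element of $Z$ of norm at most $C$. Iterating on the remainder completes the proof.
\end{proof}

\subsection{Prescribing the $m$-function}\label{s44}

For small $x\in X$, let $T=T(x,z)$ be the tridiagonal matrix on the indices $n\ge\nu$ with
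\[
 T_{n,n}=v_n+b_n,\qquad T_{n,n+1}=-1,\qquad T_{n,n-1}=-(1-a_n).
\]
For $z\in\D_{s_0}$, it differs by at most $\omega^{-2}/2$ in norm from the sum of $i\omega^{-2}I$ and a Hermitian matrix. So $T$ and all its sections have inverses of norm at most $2\omega^2$. Define on $\D_{s_0}$
\[
 F=(1-a_\nu)(T^{-1})_{\nu,\nu},\qquad F_N=(1-a_\nu)(T_{[\nu:N]}^{-1})_{\nu,\nu}.
\]
We have $F-F_N=(1-a_\nu)(T_{[\nu:N]}^{-1})_{\nu,N}(T^{-1})_{N+1,\nu}$. The decay estimate in \eqref{green} therefore gives some $c_3>0$ with
\begin{equation}\label{trunc}
 |F-F_N|\le Ce^{-c_3N}\quad\text{on }\D_{s_0},
\end{equation}
uniformly for small $x$.

\begin{lemma}\label{nonlin}
For small $(x,f)\in Z$, the function $F$ extends to an element of $\cA_s$. The resulting map into $\cA_s$ is holomorphic near $0\in Z$, and its differential at $0$ is $(x,f)\mapsto-f/y_{\nu-1}^2$.
\end{lemma}

\begin{proof}
Write a solution of $Y_{n+1}=(v_n+b_n)Y_n-(1-a_n)Y_{n-1}$ in the form $Y_j=\xi_ny_j+\eta_n\tilde y_j$ for $j=n-1,n$. Then $(\xi_{n+1},\eta_{n+1})^\top=(I+V_n)(\xi_n,\eta_n)^\top$, where
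\[
 V_n=\begin{pmatrix}-\tilde y_n\\ y_n\end{pmatrix}
 \begin{pmatrix}b_ny_n+a_ny_{n-1}&\ b_n\tilde y_n+a_n\tilde y_{n-1}\end{pmatrix}.
\]
The lower left entry of $V_n$ is $\sigma_n$, which need not be summable on $\D_s$. We factor it out. Let $V_n'$ be $V_n$ with this entry replaced by $0$, and put
\[
 U(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad S_n=\sum_{k<n}\sigma_k,\qquad
 Q_n=U(-S_n)(I+V_{n-1})\cdots(I+V_\nu).
\]
Then $Q_\nu=I$ and
\[
 Q_{n+1}=\bigl(I+U(-S_{n+1})V_n'U(S_n)\bigr)Q_n .
\]
On $\D_s$, relation \eqref{size} gives
\[
 \|V_n'\|\le C\|x\|e^{(g_--g+O(1/\omega))t_n},\qquad |S_n|\le C\|x\|e^{(g_+-g+O(1/\omega))t_n}.
\]
By \eqref{asym},
\[
 g_--g+2(g_+-g)=-(g_+-g_-)/4<0 .
\]
So $Q_n$ converges on $\D_s$, uniformly for $\|x\|\le1$. The limit $Q$ is holomorphic in $x$ and satisfies $\|Q-I-\sum V_n'\|\le C\|x\|^2$. In particular, $Q$ is invertible for small $x$, and its lower left entry is of second order in $x$.

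Take the solution with $(\xi_\nu,\eta_\nu)^\top=Q^{-1}(1,-f)^\top$. On $\D_{s_0}$ we have $S_n\to f$, so $(\xi_n,\eta_n)\to(1,0)$. There we also have
\[
 |\eta_n|\le C\sum_{k\ge n}\|V_k\|\le Ce^{(-g+O(1/\omega))t_n},
\]
and $y_n$ decays geometrically by \eqref{rat}, since $\Im v_n\ge3s_0$. Hence $Y=(Y_n)_{n\ge\nu}$ is square summable. As $TY=(1-a_\nu)Y_{\nu-1}e_\nu$, it follows that
\[
 F=\frac{Y_\nu}{Y_{\nu-1}}=\frac{y_\nu+(\eta_\nu/\xi_\nu)\tilde y_\nu}{y_{\nu-1}+(\eta_\nu/\xi_\nu)\tilde y_{\nu-1}}.
\]
For small $(x,f)$, the right-hand side lies in $\cA_s$ and is holomorphic in $(x,f)$. Since $\eta_\nu/\xi_\nu=-f$ up to terms of second order, the differential is as stated.
\end{proof}

We use Graves' theorem \cite{Gr} in the following form. For a bounded linear surjection $\mathcal L$ between Banach spaces there is $\mu>0$ with this property: if $\hat F-\mathcal L$ is $\mu$-Lipschitz on the ball of radius $\varrho$ about $0$, then $\hat F$ maps this ball onto a set containing the ball of radius $\mu\varrho$ about $\hat F(0)$.

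\begin{proof}[Proof of Proposition~\ref{blocks}]
Let $d=\lceil\tau N\rceil$, and let $\hat F_N$ be the sum of $F$ and the Taylor polynomial of degree $d-1$ of $F_N-F$ at $z=0$. By \eqref{trunc},
\[
 \|\hat F_N-F\|\le Cd(s/s_0)^de^{-c_3N}.
\]
For small $\tau>0$ this tends to zero, uniformly on a ball about $0\in Z$. The maps are holomorphic, so their differentials converge uniformly on a smaller ball. By Lemmas~\ref{onto} and~\ref{nonlin} and Graves' theorem, one fixed ball $\mathcal B\subset\cA_s$ lies in the range of $\hat F_N$ for all large $N$.

The ball $\mathcal B$ contains a finite continued fraction
\[
 f_*=l_1-\cfrac1{l_2-\cdots-\cfrac1{l_j}},\qquad \deg l_1=\dots=\deg l_j=1 .
\]
To see this, take a polynomial $P_0$ in the interior of $\mathcal B$, of degree at most $j$, where $j\ge1$. Among the pairs of polynomials of degrees at most $j$ and $j-1$, those for which Euclid's algorithm produces $j$ quotients of degree one form a nonempty Zariski open set. Such pairs thus come arbitrarily close to $(P_0,1)$.

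For each large $N$, choose a small $(x,f)\in Z$ with $\hat F_N=f_*$. Then $F_N-f_*$ has a zero of order at least $d$ at $0$. Extend $T_{[\nu:N]}$ at its upper left end by $j+1$ rows and columns with diagonal entries $z,l_j,\dots,l_1$. Let the new off-diagonal entries be $-1$, except for $-(1-a_\nu)$ in position $(\nu,\nu-1)$. Call the result $\hat T(z)$.

The Schur complement of $T_{[\nu:N]}$ in $\hat T$ is tridiagonal, with off-diagonal entries $-1$ and diagonal
\[
 z,\ l_j,\ \dots,\ l_2,\ l_1-F_N .
\]
After deletion of its first row and column, its determinant is $f_*-F_N$ times the denominator of $f_*$. Hence the determinant of $\hat T$ without its first row and column has a zero of order at least $d$ at $0$.

At $z=0$ the Schur complement does not depend on $N$, since $F_N(0)=f_*(0)$. It is invertible, because two consecutive trailing principal minors of a tridiagonal matrix with nonzero off-diagonal entries cannot both vanish. Therefore $\|\hat T(0)^{-1}\|\le C$.

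Finally, $\hat T(z)=zD+\hat T(0)$, where $D$ is diagonal and $\|D^{\pm1}\|\le C$. Let $D_1$ be the diagonal matrix with entries $\prod_{\nu\le k\le n}(1-a_k)^{1/2}$. Then $D_1^{-1}\hat TD_1$ is symmetric, and $\|D_1^{\pm1}\|\le C$ because $\sum|a_k|$ is small. Take
\[
 -D^{-1/2}D_1^{-1}\hat T(0)D_1D^{-1/2}
\]
and reverse the order of its rows and columns. This matrix has order $N-\nu+j+2$, so every large order occurs. It has the required properties with $\tau/2$ in place of $\tau$.
\end{proof}

\section{The example of Markov functions}\label{s5}

Let $\varphi(z)=\int(z-t)^{-1}d\mu(t)$, where $\mu$ is a probability measure with infinite support whose convex hull is a compact interval $[a,b]$. Let the points $z_{2j+1}=\overline{z_{2j+2}}\in\C$ stay at a positive distance from $[a,b]$. Define $\varkappa\in(0,1)$ by
\[
 \frac12\Bigl(\varkappa+\frac1\varkappa\Bigr)=\inf_j\frac{|z_j-a|+|z_j-b|}{b-a}.
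\]
The Schur-type algorithm of \cite{DZ} produces a pencil whose convergents $p_n/q_n$ interpolate $\varphi$ at $z_1,\dots,z_{2n}$. By \cite[Propositions~5.1--5.3]{BDZ}, the matrices $A,B$ are bounded and Hermitian, $aB\le A\le bB$, and for some $d_j>0$
\[
 B_{j,j}=1+d_j^2,\qquad \alpha_j^L=-d_j(z-z_{2j+1}),\qquad\alpha_j^R=-d_j(z-z_{2j+2}).
\]

In \cite[Theorem~5.4 and Remark~5.5]{BDZ}, condition (H2) is verified and the spectrum is computed when the $z_j$ tend to infinity or are eventually far enough from $[a,b]$. Derevyagin \cite{D11} treats more general nonreal points through the operator $B^{-1/2}AB^{-1/2}$, allowing $B^{-1}$ to be unbounded. In the present setting $B^{-1}$ is in fact always bounded.

\begin{theorem}
We have $B\ge(1-\varkappa)^2I$, and this constant is best possible for every $\varkappa$. The operator $B^{-1/2}AB^{-1/2}$ is unitarily equivalent to multiplication by $t$ in $L^2(\mu)$. In particular, the spectrum of the pencil is $\supp\mu$ and $\overline{W(A,B)}=[a,b]$. Moreover, $m=\varphi$.
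\end{theorem}

\begin{proof}
For $\|y\|=1$, put $t=(\sum d_j^2|y_j|^2)^{1/2}$ and $S=2\sum d_j|y_jy_{j+1}|$. Then $\langle By,y\rangle\ge1+t^2-S$, and $S\le2t$ by the Cauchy--Schwarz inequality.

The nonnegative matrices $A-aB$ and $bB-A$ have off-diagonal entries of moduli $d_j|z_{2j+1}-a|$ and $d_j|z_{2j+1}-b|$. Evaluate each quadratic form at a vector with moduli $|y_j|$, choosing the phases separately so that all off-diagonal terms are nonpositive. Adding the two inequalities gives $1+t^2\ge\frac12(\varkappa+1/\varkappa)S$. Hence
\[
 \langle By,y\rangle\ge\max\Bigl\{(1-t)^2,\ \frac{1+t^2}{1+\varkappa^2}(1-\varkappa)^2\Bigr\}\ge(1-\varkappa)^2,
\]
where the first term serves for $t\le\varkappa$ and the second for $t\ge\varkappa$.

Thus (H2) holds, and $p_n/q_n\to m$ locally uniformly outside $[a,b]$ by \cite[Theorem~3.3]{BDZ}. So $m-\varphi$ vanishes at all $z_j$, counting multiplicities. These points lie in a compact subset of $\overline\C\setminus[a,b]$, whence $m=\varphi$. This says that $\mu$ is the spectral measure of $B^{-1/2}AB^{-1/2}$ for the vector $B^{-1/2}e_0$.

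To see that this vector is cyclic, suppose that $y\ne0$ is orthogonal to $R(z)e_0$ for all $z\notin[a,b]$. Let $y_k$ be its first nonzero entry. The part of $R(z)e_0$ with indices at least $k$ is a multiple of $M_{[k:\infty)}(z)^{-1}e_k$. The factor is $1$ for $k=0$ and $\alpha_{k-1}^LR_{k-1,0}$ otherwise. It does not vanish identically, because $\varphi$ is not rational. Hence $\langle M_{[k:\infty)}(z)^{-1}e_k,y\rangle=0$ for all $z\notin[a,b]$. At $z=z_{2k+1}$ the first vector is a nonzero multiple of $e_k$. This gives $y_k=0$, a contradiction.

For sharpness, take $[a,b]=[-1,1]$, $z_{2j+1}=\frac i2(1/\varkappa-\varkappa)$, and the Markov function
\[
 \varphi(z)=\frac2{(1+\varkappa^2)z+(1-\varkappa^2)\sqrt{z^2-1}}.
\]
It satisfies $1/\varphi=(1+\varkappa^2)z-\varkappa^2(z-z_1)(z-z_2)\varphi$, so it is a fixed point of the algorithm and $d_j=\varkappa$ for all $j$. Then $B$ is a Toeplitz matrix with spectrum $[(1-\varkappa)^2,(1+\varkappa)^2]$.
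\end{proof}

\end{document}
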